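\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Nabla}{\bm{\nabla}}
\newcommand{\Lap}{\bm{\Delta}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\title{Li-Yau and Bakry-\'Emery estimates\\ on complete Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
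\maketitle

\begin{abstract}
We prove a two-point form of the Bochner inequality on Finsler manifolds.
It yields the Li-Yau estimate, the Harnack inequality and the Bakry-\'Emery Lipschitz bound
for the nonlinear heat flow, assuming only completeness and a lower weighted Ricci bound.
If the reversibility is finite and the volume growth is subexponential,
then the first two hold for every positive solution.
For each negative curvature bound they fail for some bounded positive solution
on a complete reversible surface.
\end{abstract}

\section{Introduction}

The Laplacian $\Lap$ of a Finsler manifold $(M,F)$ with a measure $m$ is nonlinear.
Ohta and Sturm \cite{OS2} found a Bochner-Weitzenb\"ock formula for it
and applied the formula to the heat equation $\del_t u=\Lap u$ on compact $M$.
Under $\Ric_N \ge K$ with $N<\infty$, and with $k:=\max\{-K,0\}$ and $\theta>1$,
they obtained for positive solutions the \emph{Li-Yau estimate} (\cite{LY}, \cite{Da})
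\begin{equation}\label{eq:LY}
F(\Nabla \log u)^2-\theta\,\del_t \log u
\le N\theta^2\bigg(\frac{1}{2t}+\frac{k}{4(\theta-1)}\bigg)
\end{equation}
and, for $0<s<t$, the \emph{Harnack inequality}
\begin{equation}\label{eq:H}
u(s,x)\le u(t,y)\bigg(\frac{t}{s}\bigg)^{\theta N/2}
\exp\bigg(\frac{\theta d(y,x)^2}{4(t-s)}+\frac{\theta kN(t-s)}{4(\theta-1)}\bigg).
\end{equation}
Under $\Ric_\infty\ge K$ they obtained the \emph{Bakry-\'Emery estimates}
\begin{align}
\Lip(u_t)&\le e^{-Kt}\Lip(u_0), \label{eq:Lip}\\
F(\Nabla u_t)^2&\le e^{-2K(t-s)}P^{\Nabla u}_{s,t}\big(F(\Nabla u_s)^2\big), \label{eq:BE}
\end{align}
where $P^{\Nabla u}_{s,t}$ solves the equation linearized along $u$.
They asked whether completeness can take the place of compactness.

The difficulty is that the linearized Laplacian belongs to the Riemannian metric $g_{\Nabla u}$,
which may be incomplete even though $F$ is complete.
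The noncompact results known to us assume \emph{uniform convexity and smoothness},
\begin{equation}\label{eq:unif}
C^{-1}F(w)^2\le g_v(w,w)\le CF(w)^2 \qquad (x\in M,\ v,w\in T_xM,\ v\ne0).
\end{equation}
Ohta \cite{O2} proved gradient estimates under \eqref{eq:unif}
and an integrability condition on second derivatives of $u$.
Q.~Xia gave a local estimate of Li-Yau type by Moser iteration \cite{X1}.
In \cite{X2}, the closest earlier work, \eqref{eq:LY} and a family of variants are proved
for global (that is, finite energy) solutions, assuming \eqref{eq:unif},
a bounded initial datum and $F(\Nabla u_t)^2\in H^1(M)$.
B.~Shen and Zhu \cite{SZ} treat local solutions under \eqref{eq:unif}
and bounds for further curvature tensors.
\medskip

Our aim is to answer the question without \eqref{eq:unif}.
The answer depends on the class of solutions.
\begin{itemize}
\item For \emph{global solutions}, the class considered in \cite{OS2},
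the estimates \eqref{eq:LY}, \eqref{eq:H} and \eqref{eq:Lip} hold on every complete Finsler manifold
with the respective curvature bound (Theorems~\ref{th:LY}, \ref{th:BE}).
The constants are unchanged, and even the reversibility may be infinite.

\item For \emph{arbitrary positive solutions}, \eqref{eq:LY} and \eqref{eq:H} hold
if the reversibility is finite and the volume growth is subexponential (Theorem~\ref{th:all}).
In particular, on a complete reversible Finsler manifold with $\Ric_N\ge0$,
every positive solution satisfies the sharp inequality
\[ F(\Nabla\log u)^2-\del_t\log u\le\frac{N}{2t}. \]

\item In contrast with the Riemannian case, the volume condition cannot be omitted.
For every $K<0$, both \eqref{eq:LY} and \eqref{eq:H} \emph{fail} for a solution $1\le u\le3$
on a complete reversible surface with $\Ric_N\ge K$ (Theorem~\ref{th:ex1}).

\item With the minimal linearized semigroup, \eqref{eq:BE} holds for Lipschitz global solutions
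up to a term measuring the mass which that semigroup loses (Theorem~\ref{th:BE}).
This term cannot be omitted either (Theorem~\ref{th:ex2}).
\end{itemize}
We do not know whether finite reversibility is needed in the second statement.
\medskip

The main tool is a \emph{two-point Bochner inequality} (Theorem~\ref{th:2pt}).
It bounds the nonlinear Laplacian of a Hopf-Lax transform and involves no linearization.
Its ingredients have a history.
Two-point maximum principles were developed by Andrews and Clutterbuck \cite{AC}
and used on Finsler manifolds by Andrews and Xiong \cite{AX}.
Andrews, Hauer and Slegers \cite{AHS} derived Harnack inequalities from them,
as did Jeffres and Li \cite{JL}, who use weighted geodesic variations on closed Riemannian manifolds.
For the interplay of the Hopf-Lax semigroup with linear heat flows and Laplacian bounds,
see \cite{BGL}, \cite{Ku} and \cite{MS}.

\section{Finsler geometry}

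\subsection{Notation and curvature}

We use the notation of \cite{OS2}.
Thus $M$ is a connected manifold of dimension $n\ge2$ without boundary,
$F$ is a smooth, strongly convex Finsler structure with dual $F^*$ and distance $d$,
and $m$ is a positive smooth measure.
The gradient $\Nabla f$ is the Legendre transform of $Df$, and $\Lap f=\Div_m\Nabla f$.
We put $M_f=\{Df\ne0\}$ and $\Lip(f)=\sup_{x\ne y}(f(x)-f(y))/d(y,x)$.
From $Df(v)\le F(\Nabla f)F(v)$, with equality for $v=\Nabla f$, we get the monotonicity
\begin{equation}\label{eq:mono}
(Df_1-Df_2)(\Nabla f_1-\Nabla f_2)\ge\big(F(\Nabla f_1)-F(\Nabla f_2)\big)^2.
\end{equation}
The \emph{reversibility} is $\Lambda_F=\sup_{v\neq0}F(-v)/F(v)\in[1,\infty]$.
\emph{Complete} means forward and backward complete.
If $M$ is backward complete, then the balls $\{d(\cdot,x)\le R\}$ are compact
and any two points are joined by a minimal geodesic.

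Along a nonconstant geodesic $\eta$, write $m=e^{-\psi}\vol_{g_{\dot\eta}}$,
with $\psi$ a function of the parameter. Then
\[ \Ric_N(\dot\eta)=\Ric(\dot\eta)+\psi''-\frac{(\psi')^2}{N-n},\qquad N\in[n,\infty], \]
the endpoint cases being limits.
The condition $\Ric_N\ge K$ means $\Ric_N(v)\ge KF(v)^2$ for all $v$.
It passes to the reverse structure $F(-v)$.
Suppose that $f$ is $\cC^2$ near $\eta(r)$ and that $\Nabla f=c\dot\eta(r)$ at this point, with $c>0$.
For a curve $\xi$ with velocity $U$ and $\xi(0)=\eta(r)$,
the computations in \cite[Lemmas~2.3, 3.2]{OS2} give
\begin{equation}\label{eq:Hess}
\begin{split}
(f\circ\xi)''(0)&=g_{\dot\eta}\big(\Nabla^2f(U),U\big)+c\,g_{\dot\eta}(D^{\dot\eta}_UU,\dot\eta),\\
\Lap f&=\tr\Nabla^2f-c\,\psi'(r),
\end{split}
\end{equation}
where $D^{\dot\eta}$ is the Chern covariant derivative with reference vector $\dot\eta$.

\subsection{Solutions to the heat equation}

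A \emph{solution} is the continuous version of a local weak solution of $\del_tu=\Lap u$.
No condition is imposed at infinity.
\emph{Sub-} and \emph{supersolutions} are continuous functions
with locally square integrable first derivatives in the interior of their space-time domain,
which satisfy the respective inequality weakly.

Fix an exhaustion of $M$ by smooth relatively compact domains $\Omega_j$,
and functions $\chi_j\in\cC_c(\Omega_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $\Omega_{j-1}$.
A solution also solves a linear, locally uniformly parabolic equation in divergence form,
with coefficients $g^{ij}(\Nabla u)$.
We use the following standard local facts (\cite{OS1}, \cite[Theorem~2.5]{OS2}, \cite{LSU}).
\begin{enumerate}[(H1)]
\item Solutions are $\cC^1$ in $(t,x)$, and smooth where $Du\ne0$.
Moreover, $u$ is $H^2_{\rm loc}$ and $\del_tu$ is $H^1_{\rm loc}$ in $x$.
A nonnegative solution on $(0,T)\times M$ which vanishes at $(t,x)$ vanishes on $(0,t]\times M$.

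\item On $[0,T]\times\overline{\Omega}_j$ there is a solution with any given continuous values
on the parabolic boundary.
A subsolution $w$ lies below a supersolution $W$ if it does so on the parabolic boundary.
(Test with $(w-W-\ve)_+$ and use \eqref{eq:mono}.)

\item A sequence of solutions bounded in $L^2_{\rm loc}$ subconverges locally uniformly to a solution.
The convergence extends to the initial time if the sequence is locally bounded up to that time
and, on each compact set, the continuous initial data eventually coincide.
\end{enumerate}

Let $\cE(u)=\frac12\int_MF(\Nabla u)^2\,dm$, and let $\overline\cE$ be
the lower semicontinuous envelope of $\cE|_{\cC_c^\infty(M)}$ in $L^2(M,m)$.
The gradient flow $(P_t)$ of this convex functional is the \emph{heat flow}.
It is a contraction semigroup.
Among continuous curves in $L^2$, its trajectories are characterized by
\begin{equation}\label{eq:EVI}
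\frac12\|u_t-\phi\|_2^2-\frac12\|u_s-\phi\|_2^2\le\int_s^t\{\cE(\phi)-\overline\cE(u_r)\}\,dr
\end{equation}
for all $s<t$ and $\phi\in\cC_c^\infty(M)$ (see \cite{Br}).
We call the trajectories \emph{global solutions}.
Testing with $u_r-\phi$ shows that they include the global solutions of \cite{OS2}
(if $\Lambda_F=\infty$, we norm $H^1_0(M)$ symmetrically as in \cite{O2}).

The Dirichlet energies of the $\Omega_j$ decrease in $j$, so they Mosco-converge to $\overline\cE$.
Hence $P_tu_0$ is the $L^2$-limit of the solutions on $\Omega_j$
with initial datum $u_0$ and zero lateral values (\cite[Chapter~3]{At}).
By (H3) it is a solution.

\begin{definition}[Minimal solutions]
A solution $u\ge0$ on $(0,T)\times M$ is \emph{minimal} if, whenever $0<s<t<T$,
every supersolution $U\ge0$ on $[s,t]\times M$ with $U_s\ge u_s$ satisfies $U\ge u$.
\end{definition}

By (H2), every increasing limit of nonnegative solutions on the $\Omega_j$ with zero lateral values
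is minimal, provided it is locally bounded.
In particular, \emph{nonnegative global solutions are minimal}.
By (H1) and comparison with $U=0$, a minimal solution is positive or identically zero.

\section{Two-point Bochner inequality}

In this section $M$ is backward complete and $\Ric_N\ge K$, where $N\in[n,\infty]$.
Let $a,\beta>0$. If $N=\infty$, we take $\beta=1$ and read $N(\beta-1)^2$ as $0$.
Put
\[ K_\beta:=K\,\frac{1+\beta+\beta^2}{3}. \]

\subsection{Point-wise calculation}

\begin{lemma}\label{lm:pw}
Let $f\in\cC^1(M)$ be $\cC^2$ on $M_f$, and let $\varphi$ be $\cC^2$ near $x$.
Suppose that $\varphi(x')-f(y')-d(y',x')^2/4a$ has a local maximum at $(x',y')=(x,y)$, where $y\ne x$.
Let $\eta:[0,1]\to M$ be a minimal geodesic from $y$ to $x$.
Then $\Nabla f(y)=\dot\eta(0)/2a$, $\Nabla\varphi(x)=\dot\eta(1)/2a$ and
\[ \Lap\varphi(x)\le\beta^2\Lap f(y)+\frac{N(\beta-1)^2-K_\beta\,d(y,x)^2}{2a}. \]
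\end{lemma}

\begin{proof}
Let $\eta_\tau$ be a variation of $\eta$ with variation field $U$, and put
$E(\tau)=\frac12\int_0^1F(\dot\eta_\tau)^2\,dr$.
Since $2E(\tau)\ge d(\eta_\tau(0),\eta_\tau(1))^2$, with equality at $\tau=0$, the function
\[ \varphi\big(\eta_\tau(1)\big)-f\big(\eta_\tau(0)\big)-E(\tau)/2a \]
has a local maximum at $\tau=0$.
The first variation $E'(0)=[g_{\dot\eta}(U,\dot\eta)]_0^1$ identifies the two gradients.
In particular $y\in M_f$. The second variation is (see \cite[Chapter~5]{BCS})
\[ E''(0)=\int_0^1\big\{g_{\dot\eta}(U',U')
-g_{\dot\eta}\big(R^{\dot\eta}(U,\dot\eta)\dot\eta,U\big)\big\}\,dr
+\big[g_{\dot\eta}(D_U^{\dot\eta}U,\dot\eta)\big]_0^1. \]
In the second derivative test, the boundary terms cancel against those in \eqref{eq:Hess}.
Take $U=\omega e_i$, where $\omega(r)=(1-r)\beta+r$ and $(e_i)$ is a parallel $g_{\dot\eta}$-orthonormal frame.
Summing over $i$, we find
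\[ \tr\Nabla^2\varphi(x)-\beta^2\tr\Nabla^2f(y)
\le\frac1{2a}\int_0^1\{n(\omega')^2-\omega^2\Ric(\dot\eta)\}\,dr. \]
By \eqref{eq:Hess}, replacing the traces by Laplacians adds
$-\frac1{2a}\int_0^1(\omega^2\psi')'\,dr$ to the right hand side. For $n<N<\infty$ we have
\[ -2\omega\omega'\psi'\le(N-n)(\omega')^2+\frac{\omega^2(\psi')^2}{N-n}, \]
while $\psi'=0$ if $N=n$ and $\omega'=0$ if $N=\infty$. In every case
\[ \Lap\varphi(x)-\beta^2\Lap f(y)\le\frac1{2a}\int_0^1\{N(\omega')^2-\omega^2\Ric_N(\dot\eta)\}\,dr, \]
and the claim follows.
\end{proof}

At critical points $f$ need not be twice differentiable, and we use the following substitute.

\begin{lemma}\label{lm:crit}
Let $f\in\cC^1(M)$ have a continuous distributional Laplacian.
If $f(x+\xi)\ge f(x)-o(|\xi|^2)$ in a chart, then $\Lap f(x)\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\Lap f(x)<0$, and put $\varphi(x+\xi)=f(x)+\ve(r^2/2-|\xi|^2)$.
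The Legendre transform is locally Lipschitz and positively homogeneous, so $|\Lap\varphi|\le C\ve$.
Choose $\ve$ and then $r$ so small that $\Lap\varphi>\Lap f$ on $\{|\xi|<r\}$
and $\varphi<f$ on $\{|\xi|=r\}$.
On this ball, \eqref{eq:mono} gives $\int(\varphi-f)_+(\Lap\varphi-\Lap f)\,dm\le0$.
This contradicts $\varphi(x)>f(x)$.
\end{proof}

\subsection{Integrated inequality}

We write the \emph{Hopf-Lax transform} as
\[ Q_af(x):=\inf_{y\in M}\bigg\{f(y)+\frac{d(y,x)^2}{4a}\bigg\}. \]

\begin{theorem}[Two-point Bochner inequality]\label{th:2pt}
Let $f\in\cC^1(M)$ be bounded below and $\cC^2$ on $M_f$, with continuous distributional Laplacian.
Then $Q_af$ is locally Lipschitz.
For a.e.\ $x$ the infimum is attained at a unique point $y_x$, and
\begin{equation}\label{eq:speed}
F(\Nabla Q_af)(x)=F(\Nabla f)(y_x)=d(y_x,x)/2a.
\end{equation}
In the sense of distributions in $x\in M$,
\begin{equation}\label{eq:2pt}
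\Lap Q_af\le\beta^2(\Lap f)(y_x)+\frac{N(\beta-1)^2}{2a}-2aK_\beta F(\Nabla Q_af)^2.
\end{equation}
\end{theorem}

\begin{proof}
(I) Put $G=Q_af$. Minimizers exist and satisfy
\begin{equation}\label{eq:near}
d(y,x)^2\le4a\big(f(x)-\inf f\big).
\end{equation}
So, for $x$ in a compact part of a chart, the minimal geodesics from minimizers to $x$
have bounded speed and stay in a compact set.
Move the endpoint of such a geodesic to $x+\xi$ by a perturbation which is affine in the chart
and supported in a final parameter interval of fixed length.
Since $F^2$ is locally $\cC^{1,1}$ on $TM$, we obtain
$G(x+\xi)\le G(x)+\ell_x(\xi)+C|\xi|^2$ with $\ell_x$ linear.
Thus $G$ is locally semiconcave, and hence locally Lipschitz.

By Alexandrov's theorem, $G$ has a second order expansion at a.e.\ $x$.
Its coordinate Hessian vanishes a.e.\ on $\{DG=0\}$.
Let $L(x)$ be the Laplacian computed from this expansion if $DG(x)\ne0$, and put $L(x)=0$ otherwise.

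(II) Fix $x$ outside these two exceptional null sets, and let $y$ be a minimizer.
If $y\ne x$, apply Lemma~\ref{lm:pw} to the second order Taylor polynomial of $G$ minus $\ve|\xi|^2$,
and let $\ve\to0$.
This proves \eqref{eq:speed}, as well as \eqref{eq:2pt} at $x$ with $L(x)$ on the left.

If $y=x$, then $G\le G(x)+d(x,\cdot)^2/4a$, so that $DG(x)=0$.
Hence $f(x+\xi)\ge G(x+\xi)=f(x)+o(|\xi|^2)$.
Thus $Df(x)=0$, and $\Lap f(x)\ge0$ by Lemma~\ref{lm:crit}.
The same two conclusions follow.
In both cases $y$ is the initial point of the geodesic on $[0,1]$ with final velocity $2a\Nabla G(x)$.
So it is unique and measurable in $x$.

(III) It remains to show $\Lap G\le L$ in distributions.
Let $G_i$ be mollifications of $G$ in a chart.
Their gradients are locally bounded and their Hessians are locally bounded above, uniformly in $i$.
Both converge a.e.\ to those of $G$.
The coefficients $g^{jl}(v)$ are positive definite and locally bounded, uniformly in $v\ne0$.
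Hence $\Lap G_i\le C$ locally and $\Lap G_i\to L$ a.e.
For a test function $\phi\ge0$, Fatou's lemma gives
\[ -\int D\phi(\Nabla G)\,dm=\lim_{i\to\infty}\int\phi\,\Lap G_i\,dm\le\int\phi L\,dm. \qedhere \]
\end{proof}

\begin{remark}
For smooth $f$, put $\beta=1+\lambda a$ and expand \eqref{eq:2pt} to first order in $a$ at a point of $M_f$.
The choice $\lambda=-2\Lap f/N$ returns the Bochner inequality of \cite[Theorem~3.3]{OS2},
\[ \Delta^{\Nabla f}\bigg(\frac{F(\Nabla f)^2}{2}\bigg)-D(\Lap f)(\Nabla f)
\ge KF(\Nabla f)^2+\frac{(\Lap f)^2}{N}. \]
\end{remark}

\subsection{Supersolutions}

\begin{proposition}\label{pr:super}
Let $v$ be a solution on $(0,T)\times M$ which is continuous up to $t=0$.
\begin{enumerate}[{\rm (i)}]
\item If $v$ is bounded below, then $Q_{ae^{2Kt}}v_t$ is a supersolution for each $a>0$.

\item Let $N<\infty$, $\inf v>0$ and $f=\log v$.
Let $a,\vartheta\in\cC^1([0,S])$ vanish at $0$, with $a>0$ on $(0,S]$,
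$|\vartheta'|\le1/2$, $S+\vartheta(S)<T$ and $(\vartheta')^2/a$ integrable. Put
\[ \beta=\sqrt{1+\vartheta'},\qquad b(s)=\frac N2\int_0^s\frac{(\beta-1)^2}{a}\,dr,\qquad
G_s=Q_{a(s)}f_{s+\vartheta(s)}+b(s). \]
Then $G$ extends continuously by $G_0=f_0$, is locally Lipschitz for $s>0$, and satisfies weakly
\begin{equation}\label{eq:super}
\del_sG\ge\Lap G+(1+\gamma)F(\Nabla G)^2,\qquad\gamma:=\vartheta'-a'+2aK_\beta.
\end{equation}
In particular, $e^G$ is a supersolution if $\gamma\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (ii). The continuity assertions follow from \eqref{eq:near} and (H1).
Let $G$ be differentiable at $(s,x)$, and let $y$ be a minimizer there.
With $y$ frozen, the expression defining $G$ touches $G$ from above, so the two have the same $s$-derivative.
Using \eqref{eq:speed} and $\del_tf=\Lap f+F(\Nabla f)^2$, we obtain a.e.
\[ \del_sG=\beta^2(\Lap f_{s+\vartheta})(y_x)+(\beta^2-a')F(\Nabla G)^2+b'. \]
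Together with \eqref{eq:2pt}, this is \eqref{eq:super}.

For $G_t=Q_{ae^{2Kt}}v_t$, the same reasoning gives
$\del_tG=(\Lap v_t)(y_x)-2Kae^{2Kt}F(\Nabla G)^2$.
Now (i) follows from \eqref{eq:2pt} with $\beta=1$.
\end{proof}

\section{Applications}

\subsection{Li-Yau estimates for the heat flow}

We prove a family of estimates, which in the Riemannian case goes back to \cite{BG} and \cite{Qi}.
The choice $\Theta'=A'-2KA$ below gives the inequalities considered in \cite{X2}.

\begin{theorem}[Li-Yau estimate and Harnack inequality]\label{th:LY}
Let $(M,F,m)$ be backward complete with $\Ric_N\ge K$, $N\in[n,\infty)$.
Let $u\not\equiv0$ be a minimal solution on $(0,T)\times M$, for instance a nonnegative global solution.
Let $0<t<T$, and let $A,\Theta\in\cC^1([0,t])$ vanish at $0$,
with $A>0$ on $(0,t]$ and $\Theta'\ge A'-2KA$. Then, at time $t$,
\begin{equation}\label{eq:family}
A(t)F(\Nabla\log u)^2-\Theta(t)\,\del_t\log u\le\frac N8\int_0^t\frac{(\Theta')^2}{A}\,ds.
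\end{equation}
In particular, \eqref{eq:LY} and \eqref{eq:H} hold for all $\theta>1$.
If $K\ge0$, they also hold with $\theta=1$ and the terms containing $k$ omitted.
\end{theorem}

\begin{proof}
We may suppose that the integral is finite.
Replacing $\Theta$ by $\Theta+\delta\int_0^sA$ and letting $\delta\downarrow0$ at the end,
we may also suppose that $\Theta'\ge A'-2KA+\delta A$ with $\delta>0$.

For small $s_0,c,\ve>0$, apply Proposition~\ref{pr:super}(ii) to $v_s=u_{s_0+s}+c$,
with $a=\ve A$, $\vartheta=\ve\Theta$ and $S=t$.
Since $K_\beta=K+O(\ve)$, we have $\gamma\ge\ve A(\delta+O(\ve))\ge0$
for all small $\ve$, independently of $c$.
Minimality gives $u_{s_0+t}\le e^{G_t}$.
Let $c\to0$ and write $f=\log u$. Then, for all $x,y\in M$,
\[ f(s_0+t,x)\le f\big(s_0+t+\ve\Theta(t),y\big)+\frac{d(y,x)^2}{4\ve A(t)}+b(t). \]
Take $y=\eta(-2\ve A(t))$, where $\eta$ is the geodesic with $\dot\eta(0)=\Nabla f(s_0+t,x)$.
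As $f$ is $\cC^1$, we get
\[ 0\le\ve\big\{\Theta(t)\del_tf-A(t)F(\Nabla f)^2\big\}(s_0+t,x)+b(t)+o(\ve). \]
Since $\beta-1=\ve\Theta'/(1+\beta)$, the quotient $b(t)/\ve$ tends to the right hand side of \eqref{eq:family}.
Letting $\ve\to0$ and then $s_0\to0$ proves \eqref{eq:family}.

Now take $A(s)=\sinh^2(\lambda s)$ and $\Theta=\theta A$, where $\lambda>k/(\theta-1)$.
This is admissible because $A'\ge2\lambda A$.
The right hand side of \eqref{eq:family}, divided by $A(t)$, equals
\[ \frac{N\theta^2}{4}\bigg(\lambda\coth(\lambda t)+\frac{\lambda^2t}{\sinh^2(\lambda t)}\bigg)
\le\frac{N\theta^2}{4}\bigg(\lambda+\frac2t\bigg). \]
Letting $\lambda\downarrow k/(\theta-1)$ gives \eqref{eq:LY}.

Finally, let $\xi:[s,t]\to M$ run backwards along a minimal geodesic from $y$ to $x$.
By \eqref{eq:LY},
\[ \frac{d}{dr}f\big(r,\xi(r)\big)\ge\frac{F(\Nabla f)^2}{\theta}-F(\Nabla f)\frac{d(y,x)}{t-s}
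-N\theta\bigg(\frac1{2r}+\frac{k}{4(\theta-1)}\bigg). \]
The first two terms add up to at least $-\theta d(y,x)^2/4(t-s)^2$, and integration yields \eqref{eq:H}.
If $k=0$, let $\theta\downarrow1$.
\end{proof}

\subsection{Arbitrary nonnegative solutions}

To reach all solutions we need a comparison principle on the whole of $M$.
Without \eqref{eq:unif}, the left hand side of \eqref{eq:mono} does not control $\Nabla f_1-\Nabla f_2$.
We shall absorb the cut-off errors into the surplus $\gamma$ of \eqref{eq:super} instead.
The use of large exponents to compensate for a missing bound on the flux
is similar to an argument for crystalline curvature flow in \cite{CMP}.
Write $|D\zeta|=\max\{F^*(D\zeta),F^*(-D\zeta)\}$.

\begin{lemma}\label{lm:comp}
Let $\rho\ge0$ be a proper, locally Lipschitz function with $|D\rho|\le1$
and $\int_Me^{-\kappa\rho}\,dm<\infty$ for all $\kappa>0$.
Let $f,G$ be continuous on $[0,S]\times M$ and locally Lipschitz for $s>0$.
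Suppose that, weakly,
\[ \del_sf=\Lap f+F(\Nabla f)^2,\qquad\del_sG\ge\Lap G+(1+\ve s^{1/4})F(\Nabla G)^2, \]
where $0<\ve\le S^{-1/4}$.
If $h:=f-G$ satisfies $h_0\le0$ and $h\le C_0(1+\rho^2)$ for some $C_0>0$, then $h\le0$.
\end{lemma}

\begin{proof}
(I) Put $\gamma=\ve s^{1/4}$ and $q=4/\gamma$. We claim that, for a.e.\ $s$,
\begin{equation}\label{eq:key}
\int_M\zeta^2\Phi(h)\,\del_sh\,dm\le3q\int_M|D\zeta|^2\Phi(h)\,dm
\end{equation}
for every compactly supported Lipschitz $\zeta\ge0$
and every locally Lipschitz $\Phi\ge0$ with $\Phi'\ge q\Phi$.
Put $Y=F(\Nabla G)$ and $Z=|F(\Nabla f)-Y|$.
Test the difference of the two relations with $\zeta^2\Phi(h)$ and use \eqref{eq:mono}.
This bounds the left hand side of \eqref{eq:key} by
\[ \int_M\Phi(h)\big\{\zeta^2(-qZ^2+Z^2+2YZ-\gamma Y^2)+2\zeta|D\zeta|(2Y+Z)\big\}\,dm. \]
As $\gamma\le1$, the claim follows from
\begin{gather*}
2YZ\le\frac\gamma2Y^2+\frac2\gamma Z^2,\qquad
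4\zeta|D\zeta|Y\le\frac\gamma2\zeta^2Y^2+\frac8\gamma|D\zeta|^2,\\
2\zeta|D\zeta|Z\le\zeta^2Z^2+|D\zeta|^2.
\end{gather*}
Below we use weights $\zeta$ without compact support.
This means that we multiply them by $\min\{1,(j+1-\rho)_+\}$,
integrate over a compact interval of positive times, and let $j\to\infty$.
The extra terms are supported in $\{\rho\ge j\}$ and disappear by dominated convergence.

(II) Since $q^3$ is integrable at $0$, the solution of $A'=6q^3A^2$ with $A(0)=C_0+1$
is finite on some $[0,s_1]$, where $s_1>0$ depends only on $C_0$ and $\ve$.
We work with $s\le\min\{s_1,S\}$.
Fix $\kappa,R>0$, let $\mu=ce^{-\kappa\rho}m$ be normalized to mass one, and put
\[ \sigma(s)=2\kappa^2\int_0^sq\,dr,\qquad z=h-A(\rho-R)_+^2-\sigma,\qquad J(s)=\int_Me^{qz}\,d\mu. \]
Note that $z\le C_R-\rho^2/2$, which provides the integrability needed in this step.
The weight $\zeta^2=c\exp(-\kappa\rho-qA(\rho-R)_+^2)$ satisfies
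\[ 3q|D\zeta|^2\le\zeta^2\{\sigma'+A'(\rho-R)_+^2\}. \]
So \eqref{eq:key} with $\Phi(h)=e^{q(h-\sigma)}$ gives $\int e^{qz}\del_sz\,d\mu\le0$.
By $q'<0$ and Jensen's inequality,
\[ J'\le q'\int_Mze^{qz}\,d\mu\le\frac{q'}{q}J\log J. \]
Hence $q^{-1}\log J$ is non-increasing.
It is at most $\sup_Mz_s$, and $\limsup_{s\to0}\sup_Mz_s\le0$,
because $z_0\le0$ and $z\le0$ outside a fixed compact set.
Therefore $J\le1$. Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:expint}
\int_Me^{q(h-\sigma)}\,d\mu\le1.
\end{equation}

(III) Now put $\bar z=h-\sigma-\kappa$ and
\[ I(s)=\int_M\Xi(q\bar z)\,d\mu,\qquad\Xi(r)=\int_0^r(e^\tau-1)_+\,d\tau. \]
Apply \eqref{eq:key} with $\zeta^2=ce^{-\kappa\rho}$ and $\Phi(h)=(e^{q\bar z}-1)_+$,
as we may by \eqref{eq:expint}.
Since $3q|D\zeta|^2\le\sigma'\zeta^2$ and $q'<0$, we find
\[ I'=\int_M(e^{q\bar z}-1)_+\,(q\,\del_s\bar z+q'\bar z)\,d\mu\le0. \]
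On the other hand, \eqref{eq:expint} gives $0\le I(s)\le e^{-\kappa q(s)}\to0$ as $s\to0$.
Thus $I=0$, that is, $h\le\sigma+\kappa$.
Letting $\kappa\to0$ shows $h\le0$ up to time $\min\{s_1,S\}$.
As $s^{1/4}\ge(s-s_1)^{1/4}$, we can restart at $s_1$ with the same constants,
and finitely many steps complete the proof.
\end{proof}

\begin{theorem}[Minimality of all nonnegative solutions]\label{th:all}
Let $(M,F,m)$ be complete with $\Lambda_F<\infty$ and $\Ric_N\ge K$, $N\in[n,\infty)$.
Suppose that, for some $x_0\in M$,
\begin{equation}\label{eq:subexp}
\lim_{R\to\infty}\frac1R\log m\big(\{d(x_0,\cdot)<R\}\big)=0.
\end{equation}
Then every nonnegative solution $u$ on $(0,T)\times M$ is minimal.
Hence Theorem~$\ref{th:LY}$ applies to every positive solution.
\end{theorem}

\begin{proof}
The function $\rho=d(x_0,\cdot)/\Lambda_F$ is as required in Lemma~\ref{lm:comp}.
After a shift of time, we may assume that $u$ is a solution near $[0,S]\times M$.
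We have to compare it with supersolutions starting at time $0$.

(I) We first show that $\log(1+u)\le C_0(1+\rho^2)$ on $[0,S]\times M$.
By John's theorem and a partition of unity, there is a Riemannian metric $g$
with $C^{-1}|v|_g\le F(v)\le C|v|_g$, where $C=C(n,\Lambda_F)$.
Put $X=\nabla^gu$ and $W=\Nabla u$. Then $W=\mathsf AX$ for
\[ \mathsf A=\frac{W\otimes W}{g(X,W)}+\mathrm{Id}-\frac{X\otimes X}{|X|_g^2}
\qquad(\mathsf A=\mathrm{Id}\text{ where }X=0). \]
The symmetric tensor $\mathsf A$ is bounded and uniformly positive definite,
since $g(X,W)\ge C^{-2}|X|_g^2$ and $|W|_g\le C^2|X|_g$.

The space $(M,g,m)$ satisfies volume doubling and a weak $L^2$-Poincar\'e inequality,
uniformly on balls $B$ of radius $r\le1$.
Doubling follows from the Bishop-Gromov theorem \cite{O1}.
For the Poincar\'e inequality we use the usual segment argument.
Let $\eta_{xy}:[0,1]\to M$ be the a.e.\ unique minimal $F$-geodesic from $x\in B$ to $y\in B$.
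By the Jacobian comparison of \cite{O1}, for $F$ and for its reverse,
the maps $y\mapsto\eta_{xy}(\tau)$ with $\tau\ge1/2$ and $x\mapsto\eta_{xy}(\tau)$ with $\tau\le1/2$
send $m|_B$ to measures bounded by $C'm$.
Integrating $D\phi$ along $\eta_{xy}$ therefore gives
\[ \int_B\int_B|\phi(x)-\phi(y)|^2\,dm\,dm\le C''r^2m(B)\int_{C''B}|D\phi|_g^2\,dm. \]

On a complete space, these two properties imply the parabolic Harnack inequality,
with a uniform constant at small scales, for nonnegative solutions of
$\del_tu=\Div_m(\mathsf A\nabla^gu)$ with $\mathsf A(t,x)$ measurable, symmetric and uniformly elliptic \cite{St}.
Join $(s,x)$ to $(S',x_0)$, with a fixed $S'$ slightly larger than $S$,
by a Harnack chain of $O(1+\rho(x)^2)$ steps. This gives the asserted bound.

(II) Let $v\le u$ be the increasing limit of the solutions on $\Omega_j$
with initial data $\chi_ju_0$ and zero lateral values.
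By (H2), $v$ lies below every nonnegative supersolution $U$ with $U_0\ge u_0$.
So it suffices to prove $u\le v$.

We may replace $K$ by $-k$.
Apply Proposition~\ref{pr:super}(ii) to $1+v$, with $a=\ve s^{5/4}$ and $\vartheta=(2+4kS)a$.
For small $\ve$ we have $1\le\beta^2\le3/2$, $b=O(\ve)$ and
\[ \gamma\ge(1+4kS)a'-3ka\ge\ve s^{1/4}. \]
Moreover $G\ge0$ and $G_0=\log(1+u_0)$.
By (I), Lemma~\ref{lm:comp} applies to $\log(1+u)$ and $G$. Thus
\[ \log\big(1+u(s,x)\big)\le G(s,x)\le\log\big(1+v(s+\vartheta(s),x)\big)+b(s). \]
Letting $\ve\to0$ gives $u\le v$.
\end{proof}

If $K=0$, then \eqref{eq:subexp} follows from the Bishop-Gromov theorem.

\begin{corollary}
Let $(M,F,m)$ be complete with $\Lambda_F<\infty$ and $\Ric_N\ge0$, $N\in[n,\infty)$.
Then every positive solution on $(0,T)\times M$ satisfies
$F(\Nabla\log u)^2-\del_t\log u\le N/2t$ and
\[ u(s,x)\le u(t,y)\bigg(\frac ts\bigg)^{N/2}\exp\bigg(\frac{d(y,x)^2}{4(t-s)}\bigg) \]
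for all $0<s<t<T$ and $x,y\in M$.
\end{corollary}

\subsection{Bakry-\'Emery estimates}

We now allow $N=\infty$, $\Lambda_F=\infty$ and solutions which change sign.
The next lemma adapts Grigor'yan's uniqueness argument (see \cite[Chapter~11]{Gr}).

\begin{lemma}\label{lm:bdd}
Let $(M,F,m)$ be complete with $\Ric_\infty\ge K$.
If $w$ is a bounded solution, continuous up to $t=0$, and $w_0\in L^2(M,m)$, then $w_t=P_tw_0$.
\end{lemma}

\begin{proof}
Put $r=d(x_0,\cdot)$.
By the Riccati equation, the density $J$ of $m$ in polar coordinates satisfies
$\del_r^2\log J\le-K$ up to the cut locus.
Hence $m(\{r<R\})\le Ce^{CR^2}$.

Suppose that $w_s\in L^2$.
Let $A'=4A^2$ with $A(s)=C$ on $[s,s+1/8C]$, and put $\zeta=\exp(-A(r-R)_+^2)$.
Then $\zeta\del_t\zeta+F^*(-D\zeta)^2\le0$.
Test the equation with $\zeta^2w_+$, and use Young's inequality on $\{r>R\}$. This gives
\[ \frac{d}{dt}\int_M\zeta^2w_+^2\,dm\le-2\int_{\{r<R\}}F(\Nabla w_+)^2\,dm. \]
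Here a cut-off in $r$ is removed by means of the volume bound and the boundedness of $w$.
Let $R\to\infty$, add the same estimate for $-w$ and the reverse structure, and iterate in time.
We obtain
\[ \frac12\|w_t\|_2^2+2\int_s^t\cE(w_\tau)\,d\tau\le\frac12\|w_s\|_2^2\qquad(0\le s<t). \]
Combined with the equation tested against $\phi$, this yields \eqref{eq:EVI} for $w$,
with $\cE$ in place of $\overline\cE$.

Next, $\overline\cE(w_\tau)\le\cE(w_\tau)$.
Indeed, the compactly supported Lipschitz functions
\[ w^j=\big(1-d(\cdot,x_0)/j\big)_+w_+-\big(1-d(x_0,\cdot)/j\big)_+w_- \]
converge to $w$ in $L^2$ and satisfy $F^*(Dw^j)\le F^*(Dw)+|w|/j$.
Thus \eqref{eq:EVI} holds.

It remains to check continuity in $L^2$.
The curve $w_t$ is weakly continuous with non-increasing norm, so it is right continuous.
Letting $\phi$ approximate $w_s$ in \eqref{eq:EVI} gives $\|w_t-w_s\|_2^2\le2(t-s)\cE(w_s)$.
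This tends to $0$ along some sequence $s\uparrow t$, because $\cE(w_s)$ is integrable.
So the norm has no jumps, and $w_t$ is continuous.
\end{proof}

Given a solution $u$, choose measurable non-vanishing vector fields $V_t$
with $V_t=\Nabla u_t$ on $M_{u_t}$.
For bounded continuous $h\ge0$, let $P^{\Nabla u}_{s,t}h$ be the least nonnegative solution of
$\del_th_t=\Delta^{V_t}h_t$ with $h_s=h$.
Here $\Delta^V$ is the Laplacian of $(M,g_V,m)$.
This solution is the increasing limit of Dirichlet solutions on the $\Omega_j$, so it is additive in $h$.

\begin{theorem}[Bakry-\'Emery estimates]\label{th:BE}
Let $(M,F,m)$ be complete with $\Ric_\infty\ge K$.
Let $u_t=P_tu_0$, where $u_0\in L^2(M,m)$ and $\Lip(u_0)<\infty$.
\begin{enumerate}[{\rm (i)}]
\item We have $\Lip(u_t)\le e^{-Kt}\Lip(u_0)$ for all $t>0$.

\item For $0<s<t$,
\[ e^{2K(t-s)}F(\Nabla u_t)^2\le P^{\Nabla u}_{s,t}\big(F(\Nabla u_s)^2\big)
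+\Lip(u_s)^2\big(1-P^{\Nabla u}_{s,t}1\big). \]
In particular, \eqref{eq:BE} holds whenever $P^{\Nabla u}_{s,t}1=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By truncation and $L^2$-contraction, we may assume $|u_0|\le C$.
Let $w^j$ be the solution on $\Omega_j$ with initial datum $\chi_j(u_0+C)-C$ and lateral values $-C$.
By (H2), (H3) and Lemma~\ref{lm:bdd}, the $w^j$ increase to $u$.
In particular, $|u|\le C$ and $u$ is continuous up to $t=0$.

Put $L=\Lip(u_0)$. For every $a>0$ we have $Q_au_0+aL^2\ge u_0$.
By Proposition~\ref{pr:super}(i), $Q_{ae^{2Kt}}u_t+aL^2$ is a supersolution, and it is at least $-C$.
So it lies above each $w^j$, and hence above $u$. That is,
\[ u_t(x)\le u_t(y)+\frac{d(y,x)^2}{4ae^{2Kt}}+aL^2. \]
Minimizing in $a$ proves (i).

(ii) Put $z_t=e^{2K(t-s)}F(\Nabla u_t)^2$ and $L=\Lip(u_s)$.
The integrated Bochner inequality \cite[Theorem~3.6]{OS2} states that, weakly,
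\[ \Delta^{V}F(\Nabla u)^2\ge2D(\Lap u)(\Nabla u)+2KF(\Nabla u)^2. \]
The first term on the right equals $\del_tF(\Nabla u)^2$, so $\del_tz\le\Delta^Vz$.
By (i), $L^2-z$ is thus a nonnegative supersolution of the linear equation for $t\ge s$.
Therefore $L^2-z_t\ge P^{\Nabla u}_{s,t}(L^2-z_s)$, which is the claim.
\end{proof}

\section{Counterexamples}

Both examples use the same Finsler structure.
On $\R^2$ with coordinates $(x,y)$, put $z=\tanh x$ and
\[ F^*(p\,dx+q\,dy)=\frac{R_++R_-}{2},\qquad R_\pm=\sqrt{p^2+(1\pm z)^2q^2}. \]
As the mean of two Hilbert norms, $F^*$ is smooth, strongly convex and reversible.
We have $\sqrt{p^2+q^2}\le F^*\le|p|+|q|$.
So $F$ is bi-Lipschitz to the Euclidean metric, and in particular complete.
The unit ball of $F^*$ develops corners at $\pm dy$ as $|x|\to\infty$.
We use the measures $m_\nu=(\cosh x)^\nu\,dx\,dy$ with $\nu=\pm1$.

\begin{lemma}\label{lm:curv}
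For each $N>2$, the curvature $\Ric_N$ of $(\R^2,F,m_\nu)$ is bounded below.
\end{lemma}

\begin{proof}
Fix $q\in(-1,1)$ and put $p(x)=\sqrt{(1-q^2)(1-z^2q^2)}$.
Then $R_\pm=1\pm zq^2$, so $p\,dx+q\,dy$ is a closed form of unit length.
Its Legendre transform $V$ is therefore a unit geodesic field.
It depends only on $x$, and its first component is
\[ V^x=\frac p2\bigg(\frac1{R_+}+\frac1{R_-}\bigg)=\frac{p}{1-z^2q^4}\in(0,1]. \]
The Hessian of $R_\pm$ in $(p,q)$ is $(1\pm z)^2R_\pm^{-3}\,(q,-p)\otimes(q,-p)$.
With Euler's identity, this gives
\begin{equation}\label{eq:det}
\mathcal D:=\det\big(g^{ij}(V)\big)
=\frac12\bigg\{\frac{(1+z)^2}{(1+zq^2)^3}+\frac{(1-z)^2}{(1-zq^2)^3}\bigg\}.
\end{equation}
Now $\Ric(V)$ is the Gauss curvature of $g_V$ (see \cite[\S2.3]{OS2}).
The Riccati equation for $g_V$ shows that
\[ \Ric(V)=-V^x\del_xH-H^2,\qquad H:=\Div_{g_V}V=V^x\del_x\log(V^x\mathcal D^{-1/2}). \]
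Furthermore $m_\nu=e^{-\Psi}\vol_{g_V}$ with $\Psi=-\nu\log\cosh x-\frac12\log\mathcal D$.

Consider positive functions $w(x)$ satisfying $|w'|+|w''|\le Cw$.
This property is preserved, with controlled constants, by sums, products, real powers
and multiplication by positive numbers.
It holds for $1+cz$ uniformly in $c\in[-1,1]$, because $1-z^2\le2(1+cz)$.
Hence it holds for $V^x$ and $\mathcal D$ uniformly in $q$.
It follows that $\Ric(V)$, $V\Psi$ and $V(V\Psi)$ are bounded uniformly in $x$ and $q$.
The vectors $\pm V$ are dense in the unit sphere bundle, which completes the proof.
\end{proof}

Multiplying $F$ by a large constant, and rescaling time accordingly,
turns this lower bound into any prescribed $K<0$.
We suppress this rescaling in the proofs below.

\begin{theorem}[Failure of the Li-Yau estimate]\label{th:ex1}
For every $K<0$ and $N\in(2,\infty)$ there are a complete reversible surface $(M,F,m)$ with $\Ric_N\ge K$,
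a time $T>0$, and a solution $1\le u\le3$ on $(0,T)\times M$ such that
\[ \inf_{[T/4,3T/4]\times M}\del_t\log u=-\infty. \]
Thus \eqref{eq:LY} fails for every $\theta>1$, even if its right hand side is replaced by
any locally bounded function of $t$. The inequality \eqref{eq:H} fails already for $x=y$.
\end{theorem}

\begin{proof}
We use $(\R^2,F,m_1)$.
We shall prescribe a limit $w(t,y)$ of $u$ as $|x|\to\infty$
which only approximately solves the one-dimensional heat equation.

(I) For $|B|\le2$, let $\varphi_B=y+B(1-z^2)$.
Its differential has $p=-2Bz(1-z^2)$ and $q=1$.
So $R_\pm=(1\pm z)S_\mp$, where $S_\pm=\sqrt{1+4B^2z^2(1\pm z)^2}$.
The length of $\Nabla\varphi_B$ and its first component $X$ are
\[ F(\Nabla\varphi_B)=\frac{(1+z)S_-+(1-z)S_+}{2},\qquad
X=-BzF(\Nabla\varphi_B)\bigg(\frac{1-z}{S_-}+\frac{1+z}{S_+}\bigg), \]
and $\Lap\varphi_B=(1-z^2)\del_zX+zX$.
All these are smooth functions of $(z,B)\in[-1,1]\times[-2,2]$.
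Evaluating them at $z=\pm1$, we find $C_1>0$ such that
\begin{equation}\label{eq:bar}
\big|F(\Nabla\varphi_B)^2-1\big|+\bigg|\Lap\varphi_B+\frac{2B}{\sqrt{1+16B^2}}\bigg|\le C_1(1-z^2).
\end{equation}
Note that $2B/\sqrt{1+16B^2}>2/5$ for $B\ge1$. Put $T=1/(2C_1)$.

(II) In the rest of this proof, the subscripts $t$ and $y$ denote partial derivatives.
Write $\tau=t-T/2$.
Let $\chi(t,y)$ be a smooth cut-off supported in $(T/4,3T/4)\times(-1,1)$ and equal to $1$ near $(T/2,0)$.
Put
\[ \omega=\chi\cdot\Big(\tau+\frac{y^2}{2}\Big)\log(\tau^2+y^4),\qquad
w=2+\tanh\frac{y}{10}+\delta\omega. \]
The functions $\omega$ and $\omega_y$ extend continuously to $(T/2,0)$.
Near this point, each of $\omega_t$ and $\omega_{yy}$ equals $\log(\tau^2+y^4)$
plus a function invariant under $(\tau,y)\mapsto(\lambda^2\tau,\lambda y)$, $\lambda>0$.
These invariant functions are smooth away from the origin, hence bounded.
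So $\omega_t-\omega_{yy}$ is bounded, and $|\omega_t|+|\omega_{yy}|\le C(1+|\log|\tau||)$.

For $\delta=0$ we have $|w_{yy}|\le w_y/5$, and $w_y$ has a positive lower bound on the support of $\chi$.
Hence, for small $\delta>0$, we have $1\le w\le3$, $w_y>0$ and
\begin{equation}\label{eq:approx}
|w_t-w_{yy}|\le\frac25w_y.
\end{equation}
Since $\log|\tau|$ is integrable, we may also arrange that
\[ B(t):=1+C_1\int_0^t\bigg(1+\sup_y\frac{|w_{yy}|}{w_y}\bigg)\,ds\le2\qquad\text{on }[0,T]. \]

(III) Define $u^\pm=w(t,\varphi_{\pm B(t)})$.
These functions are continuous, with locally square integrable first derivatives.
As $w_y>0$, for $t\ne T/2$ we have
\[ \Lap u^\pm=w_{yy}F(\Nabla\varphi_{\pm B})^2+w_y\Lap\varphi_{\pm B},\qquad
\del_tu^\pm=w_t\pm B'(1-z^2)w_y. \]
By \eqref{eq:bar}, \eqref{eq:approx} and the definition of $B$,
\begin{align*}
\pm(\del_tu^\pm-\Lap u^\pm)
&\ge\frac25w_y-|w_t-w_{yy}|+(1-z^2)\big\{B'w_y-C_1(w_y+|w_{yy}|)\big\}\\
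&\ge0.
\end{align*}
So $u^+$ is a supersolution and $u^-$ is a subsolution. Clearly $u^-\le w(t,y)\le u^+$.

Solve the heat equation on $[0,T]\times\overline{\Omega}_j$ with parabolic boundary values $w(t,y)$.
By (H2) and (H3), a subsequence converges to a solution $u$ with $u^-\le u\le u^+$.
In particular, $1\le u\le3$ and $u(t,x,y)\to w(t,y)$ as $|x|\to\infty$.
If $\del_t\log u\ge-C$ on $[T/4,3T/4]\times M$,
then $e^{Ct}w(t,0)$ is non-decreasing on this interval.
This is impossible, since $w_t(t,0)\to-\infty$ as $t\to T/2$.
\end{proof}

After rescaling, the volume in this example grows at an arbitrarily small exponential rate.
So the $0$ in \eqref{eq:subexp} cannot be replaced by any positive upper bound.

\begin{theorem}[Failure of the linearized gradient estimate]\label{th:ex2}
For every $K<0$ and $N>2$ there are a complete reversible surface of finite volume with $\Ric_N\ge K$
and a smooth, bounded, Lipschitz global solution $u$ for which \eqref{eq:BE},
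with the minimal semigroup $P^{\Nabla u}_{s,t}$, fails for all $0<s<t$.
\end{theorem}

\begin{proof}
Take $F$ and $m_{-1}$ on the cylinder $\R\times(\R/2\pi\mathbb Z)$.
The Legendre transform of $q\,dy$ is $q\,\del_y$, of length $|q|$.
Hence $u=e^{-t}\cos y$ is a solution, and it is global by Lemma~\ref{lm:bdd}.
We may take $V_t=\pm\del_y$ everywhere.
By the symmetry $p\mapsto-p$ and \eqref{eq:det} at $q=\pm1$,
\[ g_{V_t}=\frac{dx^2}{\cosh^2x}+dy^2, \]
and $m_{-1}$ is the volume measure of this metric.
In the coordinate $\int_0^x(\cosh r)^{-1}\,dr$, it is the flat cylinder
$(-\pi/2,\pi/2)\times(\R/2\pi\mathbb Z)$.
Thus $P^{\Nabla u}_{s,t}$ is the Dirichlet heat semigroup of this finite cylinder.
The right hand side of \eqref{eq:BE} therefore tends to $0$ as $|x|\to\infty$,
whereas the left hand side equals $e^{-2t}\sin^2y$.
\end{proof}

\end{document}
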